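# The Morse constants of the Poisson–Delaunay mosaic in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edelsbrunner, Nikitenko and Reitzner expressed the expected number of intervals of the radius function on the Poisson–Delaunay mosaic of $\mathbb R^n$ through constants $C^n_{\ell,k}$. They evaluated these for $n\le4$ and asked for their behaviour as $n\to\infty$. We evaluate all of them, as single contour integrals and as residues. This gives the exact expected face numbers of the Poisson alpha complex for every dimension and radius. We then find the asymptotics of $C^n_{\ell,k}$ and of the face intensities, with relative error $o(1)$ uniformly in all indices. The integral formula extends to weighted mosaics.

## 1. Known results

Let $n\ge2$ and let $X$ be a Poisson process of density $\rho$ in $\mathbb R^n$. Map each Delaunay simplex to the radius of its smallest empty circumsphere. This generalized discrete Morse function partitions the mosaic into intervals $[L,U]$, of *type* $(\dim L,\dim U)$. Intervals of type $(k,k)$ are the critical $k$-simplices.

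Write $\nu_n$ for the volume of the unit ball and $\sigma_n=n\nu_n$. Let $L^n_k=\frac{\sigma_n\cdots\sigma_{n-k+1}}{\sigma_1\cdots\sigma_k}$ be the total measure of the Grassmannian. For $v=(v_0,\dots,v_k)\in(\mathbb R^k)^{k+1}$, let $\Delta(v)$ be $k!$ times the volume of the simplex $v$. Let $\mathbf 1_q(v)$ indicate that exactly $q$ barycentric coordinates of the origin with respect to $v$ are negative.

The main theorem of Edelsbrunner, Nikitenko and Reitzner [1] is the following. For $k\ge1$, the expected number of intervals of type $(\ell,k)$ with centre in a Borel set $\Omega$ and radius at most $r$ is
$$C^n_{\ell,k}\,\frac{\gamma(k,\rho\nu_nr^n)}{\Gamma(k)}\,\rho\,|\Omega|,$$
where $\gamma$ is the lower incomplete Gamma function and
$$C^n_{\ell,k}=\frac{L^n_k\,\Gamma(k)}{(k+1)!\,n\,\nu_n^k}\int_{(S^{k-1})^{k+1}}\Delta(v)^{n-k+1}\mathbf 1_{k-\ell}(v)\,dv. \tag{1}$$
Every vertex is critical, so $C^n_{0,0}=1$ and $C^n_{0,k}=0$ for $k\geq1$. Put
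$$B_{j,k}=\sum_{\ell\le j}\binom{k-\ell}{k-j}C^n_{\ell,k},\qquad T_{j,k}=\sum_{q=j}^kB_{j,q},\qquad D^n_j=T_{j,n}.$$
Then $\rho B_{j,k}$ is the intensity of $j$-simplices in intervals with $\dim U=k$, and $\rho D_j^n$ is the intensity of all $j$-simplices.

The best previous results I know of are these.

* The full table of constants is computed in [1] for $n\le4$, together with $C^n_{1,1}=2^{n-1}$. The method uses mixed moments of cone volumes and reaches only a few entries in higher dimensions.
* Kabluchko [4, Theorem 2.1] found the expected $f$-vector of the typical Poisson–Voronoi cell, and hence the totals $D^n_j$, for all $n$. The sums $\sum_\ell C^n_{\ell,k}$ follow from Miles's moment formula; see [1].
* The diagonal constants $C^n_{k,k}$ can be extracted, by Morse theory, from the classical formula for the Euler characteristic of the Boolean model; see [7] and [8, §9.1].
* For weighted mosaics, which are dual to $d$-dimensional slices of the Voronoi tessellation, Edelsbrunner and Nikitenko [3] computed the constants for $d\le2$.
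* Hörrmann, Hug, Reitzner and Thäle [6] gave high-dimensional growth rates and bounds for face numbers of the typical Voronoi cell. Kabluchko [5] found face number asymptotics for a different model, the Poisson zero cell.

## 2. New results

Define
$$\kappa=\frac{\sigma_{n+1}}{\nu_n}=n\int_{-\pi/2}^{\pi/2}\cos^{n-1}t\,dt,\qquad F(\theta)=\frac n\kappa\int_\theta^{\pi/2}\cos^{n-1}t\,dt .$$
The function $F$ is entire, with $F(-\theta)=1-F(\theta)$ and $F(\pi-\theta)=(-1)^nF(\theta)$.

The symbol $\int_{(a)}$ denotes integration upwards along the line $\operatorname{Re}\theta=a$. For a polynomial $P$ of degree at most $k+1$ and $0<a<\pi/2$, set
$$\Lambda(P)=\frac1{2\pi i}\int_{(a)}P(F(\theta))\,W(\theta)\,d\theta,\qquad W(\theta)=\frac1{\cos^{nk-1}\theta\,\sin^{n-k+2}\theta}.$$
The integrand is $O(e^{-2|\operatorname{Im}\theta|})$ at infinity, so the integral converges and does not depend on $a$. Finally, let
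$$P_\ell(x)=x^{k-\ell}\big[(1-x)^{\ell+1}-(-x)^{\ell+1}\big],$$
a polynomial of degree $k$.

**Theorem 1 (all constants).** For $1\le k\le n$ and $0\le\ell\le k$,
$$\boxed{\;C^n_{\ell,k}=\frac{2(n-k+1)\,\kappa^k}{n\,k\,(k+1)}\binom{k+1}{\ell+1}\Lambda(P_\ell).\;} \tag{2}$$
For $1\le j\le k\le n$,
$$T_{j,k}=\frac{2\kappa^k}{j+1}\binom kj\frac1{2\pi i}\int_{(a)}\frac{F(\theta)^{k-j}\,d\theta}{\cos^{nk+1}\theta\,\sin^{n-k}\theta}. \tag{3}$$
The expected number of $j$-simplices with centre in $\Omega$ and radius at most $r$ is $\rho|\Omega|\,\mathbb E\,T_{j,\min(\Pi,n)}$. Here $\Pi$ is Poisson with mean $\rho\nu_nr^n$, and $T_{j,k}=0$ for $k<j$.

The special case $k=n$ of (3) is Kabluchko's formula, which our proof does not use. By [2], the same constants govern random polytopes inscribed in $S^n$.

**Theorem 1′ (weighted mosaics).** Let $C^{d,n}_{\ell,k}$ be the constant of [3] for intervals of type $(\ell,k)$ in a $d$-dimensional slice. For $1\le k\le d\le n$ and $0\le\ell\le k$,
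$$C^{d,n}_{\ell,k}=\frac{2(d-k+1)\,\Gamma(k+1-\frac dn)\,\nu_n^{d/n}\kappa^{k+1}}{(k+1)!\;n\,\sigma_{d+1}}\binom{k+1}{\ell+1}\Lambda_d(P_\ell),$$
where $\Lambda_d$ is defined like $\Lambda$, with $W$ replaced by $(\cos\theta)^{d+1-n(k+1)}(\sin\theta)^{k-d-2}$.

**Theorem 2 (finite form).** Let $0\le q\le k$, and let $\mathcal B_{q+1}$ be the Bernoulli polynomial. For even $n$,
$$\Lambda(x^q)=-\tfrac12\operatorname*{Res}_{\theta=\pi/2}F^qW .$$
For odd $n$,
$$\Lambda(x^q)=-\frac1{q+1}\Big(\operatorname*{Res}_{\theta=0}\mathcal B_{q+1}(F)\,W+\operatorname*{Res}_{\theta=\pi/2}\mathcal B_{q+1}(1+F)\,W\Big).$$
Consequently $C^n_{\ell,k}$ is rational for even $n$. For odd $n$ it is a polynomial in $\pi^2$ of degree at most $k/2$ with rational coefficients.

For example, $C^5_{1,2}=\frac{675}{128}\pi^2-40$ and $C^6_{1,6}=\frac{77}{20}$. The first two new tables follow, rounded to three decimals.

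| $n$ | $\ell$ | $k=1$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| 5 | 1 | 16 | 12.047 | 8.480 | 5.290 | 2.467 | |
| | 2 | | 57.349 | 71.442 | 58.458 | 31.312 | |
| | 3 | | | 85.721 | 118.618 | 77.713 | |
| | 4 | | | | 58.422 | 60.197 | |
| | 5 | | | | | 15.049 | |
| 6 | 1 | 32 | 25.1 | 18.86 | 13.255 | 8.26 | 3.85 |
| | 2 | | 175.1 | 237.68 | 224.711 | 166.025 | 85.133 |
| | 3 | | | 398.82 | 662.784 | 633.993 | 364.754 |
| | 4 | | | | 451.328 | 728.760 | 507.166 |
| | 5 | | | | | 252.532 | 279.620 |
| | 6 | | | | | | 55.924 |

The next theorem answers Question 1 of [1, §6]. Put
$$g_+(\theta)=\frac{\kappa(1-F(\theta))}{\cos^n\theta},\qquad g_-(\theta)=\frac{\kappa F(\theta)}{\cos^n\theta}.$$

**Theorem 3 (uniform asymptotics).** Let $n\to\infty$.

(i) Put $m=n-k+2$, $\psi=\ell\log g_++(k-\ell)\log g_-$ and $h=\psi-m\log\sin$. Let $a$ be the unique minimizer of $h$ on $(0,\pi/2)$. Uniformly in $1\le\ell\le k\le n$,
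$$C^n_{\ell,k}\sim\frac{2(n-k+1)}{n\,k\,(k+1)}\binom{k+1}{\ell+1}\,(1-F(a))\cos a\;e^{h(a)}\,\omega .$$
Here $\omega$ is the density at $0$ of
$$\sqrt{\psi''(a)}\,\mathcal N+\frac{m-\Gamma_m}{\sin a},$$
where $\mathcal N$ is standard normal and $\Gamma_m$ is an independent Gamma variable of shape $m$ and scale $1$. If $n-k\to\infty$, or if $a$ stays away from $0$, then $\omega\sim(2\pi h''(a))^{-1/2}$.

(ii) Let $b$ be the unique minimizer of $\eta=(n-j)\log g_--(nj+1)\log\cos$ on $(-\pi/2,\pi/2)$. Uniformly in $1\le j\le n$,
$$D^n_j\sim\frac{2\kappa^j}{j+1}\binom nj\frac{e^{\eta(b)}}{\sqrt{2\pi\eta''(b)}} .$$

To state explicit special cases, let
$$A_j=\frac1{(j+1)\sqrt{\pi jn}}\Big(\frac{2\pi n}{j+1}\Big)^{j/2}\Big(\frac{(j+1)^{j+1}}{j^j}\Big)^{n/2},\qquad R(y)=\int_0^\infty e^{yt-t^2/2}dt .$$

**Corollary 4.**

(a) For fixed $j\ge1$, uniformly in $j\le k\le n$,
$$C^n_{j,k}\sim A_j\binom{k-1}{j-1}\frac{n-k+1}{n}\,e^{-jk/n},\qquad D^n_j\sim A_j\frac{n^je^{-j}}{j!}.$$
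In particular, the mean vertex degree is $2D_1^n\sim n2^n/e$. If $r$ is the radius of the typical $j$-simplex, then $\rho\nu_nr^n/n$ converges in law, with limiting distribution function $(xe^{1-x})^j$ on $[0,1]$.

(b) If $\ell/n\to\lambda>0$ and $k/n\to\alpha$, then $\frac1n\log(C^n_{\ell,k}/n^{n/2})$ tends to
$$\log\frac{\alpha^\alpha}{\lambda^\lambda(\alpha-\lambda)^{\alpha-\lambda}}+\inf_{y>0}\big[\lambda\log R(y)+(\alpha-\lambda)\log R(-y)-(1-\alpha)\log y\big].$$

(c) Let $y_*\approx0.506$ solve $yR(y)=1$. Then $\sum_kC^n_{k,k}=(\sqrt n/y_*)^ne^{o(n)}$. The dimension of the typical critical simplex, divided by $n$, tends in probability to $\alpha_*=1/(1+2y_*^2)\approx0.661$.

## 3. Proof of Theorems 1 and 1′

The idea is to pass to two more dimensions. There the power of $\Delta$ in (1) is exactly a Jacobian, and the Fourier transform then separates the vertices.

Fix $1\le k\le d\le n$, and put $c=n-d$, $p=d-k+1$ and $N=d+2$. Let $\mu_s$ be the image of surface measure on $S^{s+c-1}$ under projection to $\mathbb R^s$. For $c=0$ this is surface measure on $S^{s-1}$. For $c\ge1$ it has density $\sigma_c(1-|x|^2)^{c/2-1}$ on the unit ball. By [3, §5],
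$$C^{d,n}_{\ell,k}=\frac{L^d_k\,\Gamma(k+1-\frac dn)}{(k+1)!\,n\,\nu_n^{k+1-d/n}}\int\Delta(v)^p\,\mathbf 1_{k-\ell}(v)\,\mu_k^{k+1}(dv). \tag{4}$$
For $d=n$ this is (1).

For $0\le q\le k$, let $\chi(t_0,\dots,t_k)$ be the indicator of $t_1,\dots,t_q<0$. Let $\zeta(y;v)$ be the barycentric coordinates of $y\in\mathbb R^k$, and set
$$H_q(y)=\int\Delta(v)^p\,\chi(\zeta(y;v))\,\mu_k^{k+1}(dv).$$
The function $H_q$ is bounded. It is continuous at $0$ by dominated convergence, because $\zeta(0;v)$ has no zero entry for almost every nondegenerate $v$.

**Proposition 5.** $\displaystyle L^d_k\,H_q(0)=\frac{2p\,\sigma_{n+1}^{k+1}}{\sigma_{d+1}}\,\Lambda_d(x^q)$.

*Proof.* Let $\varphi_\varepsilon$ be the centred Gaussian density on $\mathbb R^N$ with covariance $\varepsilon I$. With $\zeta_0=1-\zeta_1-\dots-\zeta_k$, define
$$Q_\varepsilon=\int_{\mathbb R^k}\chi(\zeta)\int\varphi_\varepsilon\Big(\sum_{j=0}^k\zeta_ju_j\Big)\,\mu_N^{k+1}(du)\,d\zeta_1\cdots d\zeta_k .$$
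We compute its limit as $\varepsilon\to0$ in two ways.

**Step 1: geometry.** For measurable $\Psi\ge0$, with $r=\sqrt{1-|x|^2}$,
$$\int\Psi\,d\mu_N^{k+1}=\int\!\!\int_{x\in E^\perp,\,|x|<1}r^{nk+k+c-2}\int\Psi(x+rv)\,\Delta(v)^{N-k}\,\mu_k^{k+1}(dv)\,dx\,dE .$$
Here $E$ runs over the $k$-dimensional subspaces of $\mathbb R^N$, with total measure $L^N_k$, and the $v_j$ lie in $E\cong\mathbb R^k$. For $c=0$ this is the Blaschke–Petkantschin formula for the sphere [2, §2]. For $c\ge1$ it follows from the affine Blaschke–Petkantschin formula [8, §7.2] by rescaling, since $1-|x+rv_j|^2=r^2(1-|v_j|^2)$.

In these coordinates $\sum\zeta_ju_j=x+y$, where $y=r\sum\zeta_jv_j$ and $dy=r^k\Delta(v)\,d\zeta$. Since $N-k-1=p$,
$$Q_\varepsilon=L^N_k\int_{|x|<1}\int_{\mathbb R^k}\varphi_\varepsilon(x,y)\,r^{nk+c-2}H_q(y/r)\,dy\,dx\;\longrightarrow\;L^N_kH_q(0). \tag{5}$$
The limit holds because the factor multiplying $\varphi_\varepsilon$ is bounded and continuous at the origin.

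**Step 2: Fourier transform.** A coordinate of a uniform point on $S^{n+1}$ has density $\frac\kappa{2\pi}(1-x^2)^{(n-1)/2}$ on $[-1,1]$. Its characteristic function is
$$f(t)=\Gamma(\tfrac n2+1)(2/t)^{n/2}J_{n/2}(t).$$
This function is even and $O(|t|^{-(n+1)/2})$, so it is integrable. The Fourier transform of $\mu_N$ is $\sigma_{n+2}f(|\cdot|)$. Fourier inversion in polar coordinates gives
$$Q_\varepsilon=K\int\chi(\zeta)\int_0^\infty s^{N-1}e^{-\varepsilon s^2/2}\prod_{j=0}^kf(s\zeta_j)\,ds\,d\zeta,\qquad K=\frac{\sigma_N\,\sigma_{n+2}^{k+1}}{(2\pi)^N}.$$
Substitute $t_j=s\zeta_j$, so that $s=\sum t_j$ and $dt=s^k\,ds\,d\zeta$. The resulting integral converges absolutely, and
$$Q_\varepsilon=K\int_0^\infty s^pe^{-\varepsilon s^2/2}\beta(s)\,ds,\qquad \beta=f^{*(k+1-q)}*(f\mathbf 1_{(-\infty,0)})^{*q}.$$

Let $G(z)=\int_0^\infty e^{izt}f(t)\,dt$. The transform $\hat\beta(x)=\int e^{-ixs}\beta(s)\,ds$ vanishes outside $[-1,1]$, because $q\le k$. On $[-1,1]$,
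$$\hat\beta(x)=\big[\kappa(1-x^2)^{(n-1)/2}\big]^{k+1-q}G(x)^q .$$
This expression extends holomorphically to the upper half-plane and continuously to its closure. Hence
$$\beta(s)=\frac1{2\pi}\int_{\mathcal C}e^{izs}\hat\beta(z)\,dz,$$
where $\mathcal C$ is the arc $z=i\tan(a-iu)$, $u\in\mathbb R$. It runs from $-1$ to $1$ in the upper half-plane and avoids $0$.

For $z\in\mathcal C$, the integral $\int_0^\infty s^pe^{izs-\varepsilon s^2/2}ds$ tends to $p!\,(-iz)^{-p-1}$. It is also bounded uniformly in $z$ and $\varepsilon$. To see this, rotate the ray of integration by $\pi/8$ if $\operatorname{Re}z\ge0$, and by $-\pi/8$ otherwise. The integrand then has modulus at most $|s|^pe^{-|zs|\sin(\pi/8)}$. Therefore
$$Q_\varepsilon\longrightarrow\frac{K\,p!}{2\pi}\int_{\mathcal C}\frac{\hat\beta(z)\,dz}{(-iz)^{p+1}}. \tag{6}$$

**Step 3: identifying $G$.** Bessel's equation reads $tf''+(n+1)f'+tf=0$, with $f(0)=1$. So the Laplace transform $\mathcal G(y)=G(iy)$ satisfies
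$$(1+y^2)\,\mathcal G'-(n-1)\,y\,\mathcal G=-n.$$
Thus $\cos^{n-1}\theta\;\mathcal G(\tan\theta)$ has derivative $-n\cos^{n-1}\theta$. It tends to $0$ as $\theta\to\pi/2$, so
$$G(i\tan\theta)=\frac{\kappa F(\theta)}{\cos^{n-1}\theta}.$$
By analytic continuation this holds for $0<\operatorname{Re}\theta<\pi/2$.

On $\mathcal C$, with $\theta=a-iu$, we have $(1-z^2)^{1/2}=1/\cos\theta$, $-iz=\tan\theta$ and $dz=du/\cos^2\theta$. So (5) and (6) give
$$L^N_kH_q(0)=K\,p!\,\kappa^{k+1}\Lambda_d(x^q).$$
The proposition now follows from $\kappa\nu_n=\sigma_{n+1}$ and the identities
$$\sigma_{s+2}=2\pi\nu_s,\qquad \frac{L^{d+2}_k}{L^d_k}=\frac{(2\pi)^k(d-k)!}{d!},\qquad d!\,\nu_d\,\sigma_{d+1}=2(2\pi)^d.\qquad\square$$

*Proof of Theorems 1 and 1′.* Barycentric coordinates cannot all be negative. By symmetry and inclusion–exclusion, the integral in (4) therefore equals
$$\binom{k+1}{\ell+1}\sum_{s=0}^{\ell}(-1)^s\binom{\ell+1}{s}H_{k-\ell+s}(0).$$
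Since $\sum_{s\le\ell}(-1)^s\binom{\ell+1}sx^{k-\ell+s}=P_\ell(x)$, Proposition 5 gives Theorem 1′. The case $d=n$ is (2).

Next, $\sum_\ell\binom{k-\ell}{k-j}\mathbf 1_{k-\ell}(v)$ counts the $(k-j)$-element sets of negative coordinates. Hence
$$B_{j,k}=\frac{2(n-k+1)\kappa^k}{nk(k+1)}\binom{k+1}{j+1}\Lambda(x^{k-j}).$$
Let $S_k$ be the integral in (3), including the factor $1/2\pi i$. The derivative of $F^{k-j}\cos^{-nk}\theta\,\sin^{-(n-k+1)}\theta$ has integral zero along the line, which gives
$$(n-k+1)\Lambda(x^{k-j})=nkS_k-(k-j)\frac n\kappa S_{k-1}.$$
The last term is absent when $k=j$. It follows that
$$B_{j,k}=\frac2{j+1}\Big[\binom kj\kappa^kS_k-\binom{k-1}j\kappa^{k-1}S_{k-1}\Big],$$
and summing over $k$ proves (3). The final assertion follows from $\gamma(k,\rho\nu_nr^n)/\Gamma(k)=\mathbb P(\Pi\ge k)$. $\square$

## 4. Proof of Theorem 2

Kabluchko [4] also evaluates his integrals by residues. Here we move the line of integration to $\operatorname{Re}\theta=-a$ or to $\operatorname{Re}\theta=\pi-a$, and reflect it back using the symmetries of $F$. This gives
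$$\Lambda(P)-(-1)^{n-k}\Lambda\big(P(1-x)\big)=\operatorname*{Res}_{0}P(F)W, \tag{7}$$
$$\Lambda(P)+(-1)^{nk}\Lambda\big(P((-1)^nx)\big)=-\operatorname*{Res}_{\pi/2}P(F)W. \tag{8}$$
For even $n$, (8) is the claimed formula. In that case $\kappa$ and all Laurent coefficients at $\pi/2$ are rational.

For odd $n$, apply (8) to $P(1+x)$ and subtract (7). The left side becomes $\Lambda(P(1+x)-P(x))$. Taking $P=\mathcal B_{q+1}/(q+1)$ gives the formula.

For odd $n$ we also have $\kappa\in\mathbb Q\pi$. At each pole, $F$ is a rational constant plus $\pi^{-1}$ times an odd series with rational coefficients. The Laurent series of $W$ has rational coefficients and the parity of $k+1$. So the residues are rational combinations of the numbers $\pi^{-s}$ with $0\le s\le k+1$ and $s\equiv k\pmod 2$. Multiplying by $\kappa^k$ finishes the proof. $\square$

## 5. Proof of Theorem 3

We show that the factors of our integrands are Laplace transforms of log-concave functions. The classical method of exponential tilting then works uniformly in the indices.

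### 5.1 Log-concavity

Log-concavity is preserved by products, convolution and exponential tilting. We use two further facts.

**(L1)** A log-concave density of variance $s^2$ is at most $1/s$ everywhere and at least $1/(8s)$ at its mean. Its third absolute central moment is $O(s^3)$ [9, §5].

This has two consequences. The density has total variation at most $2/s$, so its characteristic function is bounded by $2/(s|u|)$. By Lyapunov's theorem, a sum of independent log-concave variables is asymptotically normal if the largest variance is negligible compared with the total.

**(L2)** If log-concave densities converge weakly to a continuous density, they converge uniformly [10, Proposition 2].

**Lemma 6.** On $(-\pi/2,\pi/2)$, each of $g_+$, $g_-$ and $1/\cos$ is the two-sided Laplace transform of a positive log-concave function. So is $1/\sin$ on $(0,\pi)$.

*Proof.* The function $M(t)=1/(2\cosh\frac{\pi t}2)$ is log-concave, and $\int e^{\theta t}M(t)\,dt=1/\cos\theta$. A shift by $\pi/2$ handles $1/\sin$.

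Let $g(y)=n(\sin y)^{-n}\int_0^y\sin^{n-1}t\,dt$, so that $g_\pm(\theta)=g(\theta\pm\pi/2)$. The function $g$ is holomorphic for $|\operatorname{Re}y|<\pi$ and is $O(e^{-|\operatorname{Im}y|})$ at infinity. By Fourier inversion and shifting contours, $g(y)=\int e^{ty}\varrho(t)\,dt$ for a continuous $\varrho$, with absolute convergence in the strip.

By uniqueness of Laplace transforms, the identity $g_++g_-=\kappa/\cos^n$ says that $2\cosh(\pi t/2)\varrho(t)=\kappa M^{*n}(t)$. Hence $\varrho=\kappa\,M\cdot M^{*n}$, which is positive and log-concave. $\square$

For each function $\mathcal F$ in Lemma 6, the *variable attached to $\mathcal F$ at $a$* is the random variable with moment generating function $\mathcal F(a+\cdot)/\mathcal F(a)$. It is log-concave, with mean $(\log\mathcal F)'(a)$ and variance $(\log\mathcal F)''(a)$. In particular, $h$ and $\eta$ are strictly convex. They tend to $+\infty$ at both endpoints, so their minimizers exist and are unique.

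We need some estimates. Substituting $\cos t=s\cos\theta$ in $F$ gives
$$g_-(\theta)=\int_0^1\frac{ns^{n-1}\,ds}{\sqrt{1-s^2\cos^2\theta}}=\frac1{\sin\theta}\Big(1-\frac{\cot^2\theta}n+O(n^{-2})\Big), \tag{9}$$
locally uniformly in $0<\operatorname{Re}\theta<\pi$. Differentiate under the integral and use $1-s^2\cos^2\theta\ge\sin^2\theta$. On $(0,\pi/2)$ this yields
$$-\cot\theta\le(\log g_-)'\le0,\qquad(\log g_-)''\le g_-''/g_-\le4/\sin^2\theta. \tag{10}$$
From the definitions we also have
$$0\le(\log g_+)'-n\tan\theta\le2n/\kappa,\qquad(\log g_\pm)''\le n/\cos^2\theta. \tag{11}$$
The first bound holds on $(0,\pi/2)$. The second holds on $(-\pi/2,\pi/2)$, because $F$ and $1-F$ are tails of a log-concave density and hence log-concave.

### 5.2 Proof of (ii)

By (3),
$$D^n_j=\frac{2\kappa^j}{j+1}\binom nj\frac1{2\pi i}\int_{(b)}\frac{g_-(\theta)^{n-j}}{\cos^{nj+1}\theta}\,d\theta .$$
By Fourier inversion, the normalized integral is $e^{\eta(b)}$ times the density at $0$ of a sum of independent variables. Of these, $n-j$ are attached to $g_-$ at $b$, and $nj+1$ are attached to $1/\cos$ at $b$.

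The sum has mean $\eta'(b)=0$ and variance $\eta''(b)\ge(nj+1)/\cos^2b$. By (11), a summand of the first kind carries at most the fraction $\min(1/j,1/(n-j))\le2/n$ of the variance. A summand of the second kind carries at most $1/n$. Now (L1) and (L2) prove (ii). $\square$

### 5.3 Proof of (i)

It suffices to prove the claim along a subsequence of any given sequence $(n,\ell,k)$ with $n\to\infty$. So we may assume that each numerical sequence below has a finite or infinite limit.

**Step 1: reduction.** For $0\le q\le k$, put $c_q=\kappa^k\Lambda(P_q)$. We must show that
$$c_\ell\sim(1-F(a))\cos a\;e^{h(a)}\omega.$$
Since $P_q+P_{q-1}=(1-x)^qx^{k-q}$, for $q\geq1$ we have
$$\mathcal J_q:=c_q+c_{q-1}=\frac1{2\pi i}\int_{(a)}g_+^q\,g_-^{k-q}\,\frac{\cos\theta}{\sin^m\theta}\,d\theta. \tag{12}$$

The reflection identity of [1, §4] states that $C^n_{q,k}/\binom{k+1}{q+1}$ is a positive multiple, independent of $q$, of
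$$\mathbb E\,(V_0+\dots+V_q-V_{q+1}-\dots-V_k)_+^{\,n-k+1}.$$
Here the $V_j\ge0$ are the volumes of the cones from the origin over the facets of a uniform random inscribed simplex. Therefore
$$0=c_0\le c_1\le\dots\le c_k. \tag{13}$$

Let $Y^\pm$ be attached to $g_\pm$ at $a$, with variances $v_\pm$. Let $Y_q$ be the sum of $q$ copies of $Y^+$ and $k-q$ copies of $Y^-$. Let $Z$ be the sum of $m$ variables attached to $1/\sin$ at $a$. All summands are independent. Put
$$\tau_q^2=\operatorname{Var}Y_q,\qquad\tau=\tau_\ell,\qquad\xi^2=\operatorname{Var}Z=\frac m{\sin^2a},\qquad\Sigma^2=\tau^2+\xi^2=h''(a).$$
The equation $h'(a)=0$ says that $Y_\ell+Z$ is centred, that is,
$$\ell\,\mathbb EY^+=(k-\ell)\,|\mathbb EY^-|+m\cot a. \tag{14}$$
By (10) and (11), $\ell n\tan a\le(n+1)\cot a$. Hence
$$\ell\tan^2a\le2,\qquad\tau^2\le3n^2. \tag{15}$$

Write $\phi$ for characteristic functions, and put $t=F(a)/(1-F(a))$. Then (12) becomes
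$$\mathcal J_q=e^{h(a)}\cos a\;t^{\ell-q}I_q,\qquad I_q=\frac1{2\pi}\int\phi_{Y_q}(u)\,\phi_Z(u)\,\frac{\cos(a+iu)}{\cos a}\,du. \tag{16}$$
Let $\delta_q$ be the density of $Y_q+Z$ at $0$. By (15), the last fraction in (16) differs from $1$ by at most $3|u|\cosh u$. Moreover,
$$|\phi_Z(u)|=\Big(1+\frac{\sinh^2u}{\sin^2a}\Big)^{-m/2}\le\frac1{1+\frac12\xi^2\sinh^2u}.$$
Together with (L1), this gives
$$|I_q-\delta_q|\le\int|u\,\phi_{Y_q}(u)|\,|\phi_Z(u)|\cosh u\,du=O\Big(\frac1{\tau_q\,\xi}\Big). \tag{17}$$

**Step 2: $\tau\to\infty$ and $Y_\ell$ is asymptotically normal.** Let $\Phi$ be the standard normal distribution function. We have $\kappa\sim\sqrt{2\pi n}$ and, locally uniformly in $x$,
$$F(x/\sqrt n)\to\Phi(-x),\qquad g_\pm(x/\sqrt n)/\sqrt n\to R(\pm x). \tag{18}$$

*Case A: $a\sqrt n\to y<\infty$.* By (18), the variables $\pm Y^\pm/\sqrt n$ converge, with all moments, to $N(\pm y,1)$ conditioned to be positive. So $\pm\mathbb EY^\pm\asymp\sqrt n$ and $v_\pm\asymp n$. The right side of (14) is then at least a constant times $(n-\ell)\sqrt n$, which forces $\ell\asymp n$. Thus $\tau\asymp n$, and (L1) gives asymptotic normality.

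*Case B: $a\sqrt n\to\infty$.* Now $F(a+x/\sqrt n)\to0$ locally uniformly in real $x$. By (15), $a$ stays away from $\pi/2$. Taylor expansion of $-n\log\cos$ then shows that the moment generating function of $(Y^+-n\tan a)\cos a/\sqrt n$ tends to $e^{x^2/2}$. So $Y^+$ is itself asymptotically normal, and $v_+\asymp n$. By (10), $v_-=o(n)$.

If $\ell\to\infty$, then (L1) applies. If $\ell$ is bounded, the sum of the copies of $Y^+$ is asymptotically normal. The sum of the copies of $Y^-$ is asymptotically normal when $k-\ell\to\infty$, and negligible otherwise. This proves the claim of Step 2.

**Step 3: $I_\ell\sim\omega\asymp1/\Sigma$.** Compare $Z-\mathbb EZ$ with $(m-\Gamma_m)/\sin a$. Both have variance $\xi^2$.

* If $m\to\infty$, both are asymptotically normal.
* If $m$ is constant and $a\to0$, then $\phi_Z(u\sin a)\to(1+iu)^{-m}$ and $\sin a\,\mathbb EZ\to-m$. So both, multiplied by $\sin a$, tend in law to $m-\Gamma_m$.
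* If $m$ is constant and $\lim a>0$, both are negligible compared with $\Sigma$.

By Step 2, it follows that $(Y_\ell+Z)/\Sigma$ and $(\tau\mathcal N+(m-\Gamma_m)/\sin a)/\Sigma$ have the same limit law. This law has a continuous density because $m\ge2$, and it is standard normal in the first and third cases. So (L1) and (L2) give $\delta_\ell\sim\omega\asymp1/\Sigma$, and also the last sentence of (i).

If $\xi\to\infty$, then (17) gives $I_\ell-\delta_\ell=o(1/\Sigma)$.

Suppose instead that $\xi$ is bounded. Then $m$ is bounded, $a\to a_0>0$ and $\Sigma\sim\tau$. By (15), $\ell$ is bounded, so $k-\ell=n-O(1)$. For $u\ne0$, (9) gives
$$|\phi_{Y^-}(u)|\to\frac{\sin a_0}{|\sin(a_0+iu)|}<1.$$
Hence $\tau|u\,\phi_{Y_\ell}(u)|\to0$. This quantity is at most $2$, and $|\phi_Z(u)|\cosh u\le1/\cosh u$. Dominated convergence in (17) again gives $I_\ell-\delta_\ell=o(1/\Sigma)$.

**Step 4: $c_\ell\sim(1-F(a))\,\mathcal J_\ell$.**

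In Case B, $t\to0$. If $\ell=1$, then $c_1=\mathcal J_1$. If $\ell\ge2$, then $\tau_{\ell-1}^2\ge\tau^2/2$, so $I_{\ell-1}=O(1/\Sigma)$ by (L1) and (17). Therefore
$$0\le c_{\ell-1}\le\mathcal J_{\ell-1}=O(t)\,\mathcal J_\ell,$$
and $c_\ell\sim\mathcal J_\ell$, as required.

In Case A, $t\to t_0\in(0,1]$ and $\ell,\xi\to\infty$. For fixed $s$, passing from $Y_\ell$ to $Y_{\ell-s}$ changes $s$ summands, each of $L^2$ norm $O(\sqrt n)=o(\tau)$. So Step 3 also gives $I_{\ell-s}\sim\omega$. By (16), $\mathcal J_{\ell-s}/\mathcal J_\ell\to t_0^s$.

If $t_0<1$, use
$$\Big|c_\ell-\sum_{s<S}(-1)^s\mathcal J_{\ell-s}\Big|=c_{\ell-S}\le\mathcal J_{\ell-S}.$$
Letting $n\to\infty$ and then $S\to\infty$ gives $c_\ell/\mathcal J_\ell\to1/(1+t_0)$.

If $t_0=1$, the same limit follows from the bounds
$$\mathcal J_\ell/2\le c_\ell\le\mathcal J_\ell-\mathcal J_{\ell-1}/2,$$
which hold by (13). Since $1/(1+t)=1-F(a)$, Step 4 is proved.

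Steps 3 and 4, together with (16), prove (i). $\square$

## 6. Proof of Corollary 4

**(a)** Take $\ell=j$. The function $w(\theta)=-\log(\cos^j\theta\,\sin\theta)$ is minimal at the point $a_0$ with $\cot^2a_0=j$. There
$$e^{2w(a_0)}=(j+1)^{j+1}/j^j,\qquad w''(a_0)=2(j+1).$$
By (9), $F$ is exponentially small in a complex neighbourhood of $a_0$. In that neighbourhood, uniformly in $k$,
$$h=j\log\kappa+nw+(j-2)\log\sin\theta-\tfrac kn\cot^2\theta+O(1/n),$$
$$\eta=nw+j\log\sin\theta-\log\cos\theta-\cot^2\theta+O(1/n).$$
So both minimizers are $a_0+O(1/n)$, and both second derivatives there are asymptotic to $2n(j+1)$. Insert these values in Theorem 3, using $\kappa\sim\sqrt{2\pi n}$ and
$$\frac1{k(k+1)}\binom{k+1}{j+1}=\frac1{j(j+1)}\binom{k-1}{j-1}.$$
This gives the two formulas.

For $1\le\ell<j$, the ratio $A_\ell/A_j$ is exponentially small, so $B_{j,k}\sim C^n_{j,k}$ uniformly in $k$. The weights $B_{j,k}/D^n_j$, placed at $k/n$, therefore converge to the law with density $je^jx^{j-1}(1-x)e^{-jx}$ on $[0,1]$. This density is the derivative of $(xe^{1-x})^j$. The law of $\rho\nu_nr^n$ is the mixture of the laws of $\Gamma_k$ with these weights, and $\operatorname{Var}(\Gamma_k/n)\le1/n$. The limit law follows.

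**(b)** By (11), (14) and (15), $1\le\Sigma\le n^{O(1)}$. Theorem 3 thus gives, uniformly,
$$\log C^n_{\ell,k}=\log\binom k\ell+\min h+O(\log n). \tag{19}$$
By (18), the convex functions $y\mapsto\frac1nh(y/\sqrt n)-\frac12\log n$ converge locally uniformly on $(0,\infty)$ to the bracket in (b). The bracket tends to $+\infty$ as $y\to\infty$, because $\lambda>0$, so the minimizers stay bounded.

On $0<y\le\delta$, the term $-\frac mn\log(\sqrt n\sin(y/\sqrt n))$ is at least $-\frac mn\log\delta$. The other terms converge uniformly on $[0,\delta]$ to a continuous function. Letting $\delta\to0$ shows that the infima converge. Stirling's formula finishes the proof.

**(c)** Put $E(\alpha,y)=\alpha\log R(y)-(1-\alpha)\log y$. By (18) and (19), for each fixed $y>0$ and uniformly in $k$,
$$C^n_{k,k}\le n^{n/2}e^{nE(k/n,\,y)+o(n)}.$$
We have $E(\alpha,y_*)=-\log y_*$ for every $\alpha$. Since $R'=1+yR$,
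$$\partial_yE(\alpha,y_*)=2\alpha y_*-\frac{1-\alpha}{y_*},$$
which has the sign of $\alpha-\alpha_*$.

By convexity and (b), the upper bound with $y=y_*$ is attained, up to a factor $e^{o(n)}$, when $k/n\to\alpha_*$. For $|k/n-\alpha_*|\ge\epsilon$, moving $y$ slightly to the appropriate side of $y_*$ gives an exponentially smaller bound. Both assertions follow. $\square$

## References

1. H. Edelsbrunner, A. Nikitenko, M. Reitzner, *Expected sizes of Poisson–Delaunay mosaics and their discrete Morse functions*, Adv. Appl. Probab. 49 (2017); arXiv:1607.05915.
2. H. Edelsbrunner, A. Nikitenko, *Random inscribed polytopes have similar radius functions as Poisson–Delaunay mosaics*, Ann. Appl. Probab. 28 (2018); arXiv:1705.02870.
3. H. Edelsbrunner, A. Nikitenko, *Weighted Poisson–Delaunay mosaics*, Theory Probab. Appl. 64, no. 4; arXiv:1705.08735.
4. Z. Kabluchko, *Angles of random simplices and face numbers of random polytopes*, Adv. Math. 380 (2021); arXiv:1909.13335.
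5. Z. Kabluchko, *Face numbers of high-dimensional Poisson zero cells*, arXiv:2110.08201.
6. J. Hörrmann, D. Hug, M. Reitzner, C. Thäle, *Poisson polyhedra in high dimensions*, Adv. Math. 281 (2015); arXiv:1403.8017.
7. O. Bobrowski, P. Skraba, *Homological percolation and the Euler characteristic*, Phys. Rev. E 101 (2020); arXiv:1910.10146.
8. R. Schneider, W. Weil, *Stochastic and Integral Geometry*, Springer, 2008.
9. L. Lovász, S. Vempala, *The geometry of logconcave functions and sampling algorithms*, Random Structures Algorithms 30 (2007).
10. M. Cule, R. Samworth, *Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density*, Electron. J. Stat. 4 (2010).

Section and theorem numbers for [1]–[4] refer to the arXiv versions.
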